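\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,hyperref}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\GS}[1]{\mathcal{S}^{[\M]}_{[\W],#1}}
\newcommand{\cL}{[\operatorname{L}]}
\newcommand{\cI}{[\operatorname{I}]}
\newcommand{\cIz}{[\operatorname{I}_0]}
\newcommand{\cM}{[\operatorname{M}]}
\newcommand{\cwM}{[\operatorname{wM}]}
\newcommand{\cN}{[\operatorname{N}]}
\newcommand{\cNM}{[\operatorname{N}_{\M}]}
\newcommand{\cD}{[\M.2]'}
\newcommand{\lm}{[\lambda,\mu]}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

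\begin{document}
\title[Nuclearity of Gelfand-Shilov spaces with general weights]{The nuclearity of Gelfand-Shilov spaces with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the nuclearity of the Gelfand-Shilov spaces $\GS{q}$ when the weight function system $\W$ is only assumed to be stable under bounded translations. The weight sequence system $\M$ need not be accelerating or isotropically decomposable, and nuclearity turns out to be equivalent to independence of the exponent $q$. We prove that the K\"othe type condition $\cN$ is necessary for all such $\W$ exactly when $\M$ is non-quasianalytic. We determine the condition that replaces it in general, and we express it explicitly through the weights for all isotropic classes containing the entire functions and for all Gevrey classes.
\end{abstract}
\maketitle

\section{Introduction}

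Kernel theorems for a space of test functions rest on its nuclearity, so one would like to read this property off from the defining weights. For weighted Fr\'echet spaces of smooth functions on $\R^d$ the answer is classical. If the weights are stable under bounded translations (condition $(\operatorname{wM})$), Vogt's sequence space representation \cite{Vogt} shows that the space is nuclear precisely when suitable quotients of the weights are integrable (condition $(\operatorname{N})$).

This article deals with the same question for ultradifferentiable functions. Let $\M=\{M^\lambda\mid\lambda>0\}$ be a weight sequence system, $\W=\{w^\lambda\mid\lambda>0\}$ a weight function system, and $q\in[1,\infty]$. The Gelfand-Shilov space $\GS{q}$ consists of the $\varphi\in C^\infty(\R^d)$ with
$$
\sup_{\alpha\in\N^d}\frac{\|\varphi^{(\alpha)}w^\lambda\|_{L^q}}{M^\lambda_\alpha}<\infty
$$
for every $\lambda$ (Beurling case) or for some $\lambda$ (Roumieu case). It carries its natural Fr\'echet or $(LB)$-space topology. The conditions on $\M$ and $\W$ used below are listed in Section \ref{s2}.

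Nuclearity of spaces of this kind was first studied by Mityagin \cite{Mit}. The most general characterization known to us is due to Debrouwere, Neyt and Vindas. They showed that $\cL$, $\cD$, $\cwM$ and $\cN$ together imply nuclearity \cite[Theorem 5.1]{DNV}. They also proved that $\cD$ and $\cN$ are necessary for a non-trivial space \cite[Theorem 5.6]{DNV}, under three further hypotheses: $\M$ is isotropically decomposable, $\M$ is accelerating, and $\W$ satisfies the stronger condition $\cM$. They related nuclearity to independence of $q$ when $\cD$ is assumed beforehand. Other characterizations concern Fourier invariant spaces with Hermite expansions \cite{BJOS1}, and Beurling-Bj\"orck type spaces, where $\cM$ or its counterpart is again assumed \cite{DNV-BB,NV}.

We remove the three extra hypotheses. Isotropic decomposability is replaced by the weaker requirement that $\M$ be log-convex and satisfy $\cI$, which is the setting of \cite{DNV2}. With $\cwM$ in place of $\cM$ the answer itself changes, because a quasianalytic function may be forced to be small at points where the weights are not large. The right condition, denoted by $\cNM$, asks for the integrability of the extremal function
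\begin{equation}\label{kappa}
\kappa_{\lambda,\mu}(x)=\sup\Big\{\frac{|\varphi^{(\alpha)}(x)|w^\lambda(x)}{M^\lambda_\alpha}\ \Big|\ \alpha\in\N^d,\ \varphi\in\GS{\infty},\ |\varphi^{(\beta)}|w^\mu\le M^\mu_\beta\ \forall\beta\Big\}
\end{equation}
instead of that of its majorant $w^\lambda/w^\mu$. We write $\M^{\rm lc}$ for the log-convex minorant of $\M$.

\begin{theorem}\label{main}
Let $\M$ satisfy $\cL$ and $\cI$, let $\W$ satisfy $\cwM$, and let $\GS{q}\neq\{0\}$ for some $q$. Assume that $\M$ is log-convex or that $\W$ satisfies $\cM$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\M^{\rm lc}$ satisfies $\cD$ and $\W$ satisfies $\cNM$.
\item[$(ii)$] $\GS{q}$ is nuclear for all $q\in[1,\infty]$.
\item[$(iii)$] $\GS{q}$ is nuclear for some $q\in[1,\infty]$.
\item[$(iv)$] $\GS{q}=\GS{r}$ as locally convex spaces for all $q,r\in[1,\infty]$.
\item[$(v)$] $\GS{q}=\GS{r}$ as sets for some $q\neq r$.
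\end{itemize}
If $\W$ satisfies $\cM$, or if $\M$ is non-quasianalytic, then $\cNM$ is equivalent to $\cN$.
\end{theorem}

This contains \cite[Theorem 5.6]{DNV}. Even for the spaces $\mathcal S^{[M]}_{[A],q}$ given by two log-convex sequences it adds to \cite[Theorems 1.1 and 1.2]{DNV}: their equality for two different exponents already forces both $M$ and $A$ to satisfy $(M.2)'$. For non-quasianalytic classes Theorem \ref{main} is the exact analogue of the result for smooth functions. This analogue fails for every quasianalytic class:

\begin{theorem}\label{qa}
Let $\M$ be quasianalytic and satisfy $\cL$, $\cI$ and $\cD$. There is a system $\W$ satisfying $\cwM$ but not $\cN$ such that $\GS{q}$ is non-trivial and nuclear for all $q$.
\end{theorem}

It remains to compute $\cNM$ for quasianalytic classes. Let $M=(M_p)_{p\in\N}$ be log-convex, and put $m_p=M_p/M_{p-1}$ and $\rho_p=p/m_p$. Let $w$ be a positive continuous function and $n\in\{1,2,4,\dots\}$. An \emph{$(M,w)$-path of order $n$} is a finite sequence of points $x_n,x_{2n},x_{4n},\dots,x_N$ in $\R^d$, $N\geq n$, with
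$$
|x_{2p}-x_p|\le\rho_p\qquad\text{and}\qquad w(x_p)\geq e^{-p}
$$
for all indices that occur. It \emph{escapes} if $w(x_N)\geq e^{N}$. For isotropic $\M$, let $\theta_{\lambda,\mu,\nu}(x)$ be the infimum of $e^{-n}$ over the orders $n$ of the escaping $(M^\nu,w^\mu/w^\lambda(x))$-paths that start at $x$, and let it be $1$ if there is no such path.

\begin{theorem}\label{explicit}
Let $\M$ be isotropic and log-convex and satisfy $\cL$. Assume one of the following:
\begin{itemize}
\item[(A)] $\sup_p p/m^\lambda_p<\infty$ for every $\lambda$;
\item[(B)] every $(p/m^\lambda_p)_p$ is non-decreasing, and there is $Q\in\N$ with $m^\lambda_{Qp}\geq2m^\lambda_p$ for all $p$ and $\lambda$.
\end{itemize}
Let $\W$ satisfy $\cwM$ and let $\GS{q}\ne\{0\}$. Then $\GS{q}$ is nuclear if and only if $\M$ satisfies $\cD$ and
\begin{equation}\label{P}
\forall\lambda\ \exists\mu,\nu\le\lambda\quad(\text{Roumieu case: }\forall\mu,\nu\ \exists\lambda\geq\mu,\nu)\ :\quad\theta_{\lambda,\mu,\nu}\in L^1(\R^d).
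\end{equation}
\end{theorem}

Condition (A) means that $p!\le C_\lambda^{p+1}M^\lambda_p$, so that the class contains the entire functions. It needs no further regularity and covers all Braun-Meise-Taylor weights with $\omega(t)=O(t)$. Together, (A) and (B) cover the sequences $p!^s$ for all $s>0$. For the remaining quasianalytic classes, such as irregular classes of entire functions and anisotropic classes, we have no formula for $\cNM$ other than \eqref{kappa} when $\cM$ fails.

In Section \ref{s4} we also show that $(ii)$--$(iv)$ remain equivalent for arbitrary non-decreasing multi-sequences, and we give examples showing that $\cI$ cannot be omitted from Theorem \ref{main}. Sections \ref{s2} and \ref{s3} are preparatory, and Theorems \ref{qa} and \ref{explicit} are proved in Sections \ref{s5} and \ref{s6}.

The function \eqref{kappa} is modelled on the associated weights of \cite{BBT}, and its link with nuclearity is in the spirit of Wloka's kernel function criterion \cite{Wloka}. The summation argument for sufficiency and the construction of a window come from \cite{DNV}. The upper bound in Theorem \ref{explicit} is a weighted form of Bang's method \cite{Bang,NSV}. The main work lies in the matching lower bound, Proposition \ref{construct}.

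\section{Weight sequence systems and weight function systems}\label{s2}

Square brackets refer to the Beurling and Roumieu cases at once, and statements in parentheses refer to the Roumieu case. The symbol $\lm$ abbreviates the quantifiers
$$
\forall\lambda>0\ \exists\mu\in(0,\lambda]\qquad(\forall\mu>0\ \exists\lambda\geq\mu).
$$
Constants $C,c>0$ may change from line to line. They may depend on such indices, but not on the functions, points or multi-indices in an estimate. We write $\jb{x}=1+|x|$.

\subsection{Weight function systems}
A \emph{weight function system} is a family of continuous functions $w^\lambda\geq1$ on $\R^d$ that is non-increasing in $\lambda$. We use the conditions
\begin{itemize}
\item[$\cwM$] $\lm$: $w^\lambda(x+y)\le Cw^\mu(x)$ for $x\in\R^d$, $|y|\le1$;
\item[$\cM$] $\lm$: $w^\lambda(x+y)\le Cw^\mu(x)w^\mu(y)$ for $x,y\in\R^d$;
\item[$\cN$] $\lm$: $w^\lambda/w^\mu\in L^1$.
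\end{itemize}
By iteration, the radius $1$ in $\cwM$ can be replaced by any fixed radius.

\subsection{Weight sequence systems}
A \emph{weight sequence system} is a family of positive sequences $M^\lambda=(M^\lambda_\alpha)_{\alpha\in\N^d}$ that is non-decreasing in $\lambda$ and has $(M^\lambda_\alpha)^{1/|\alpha|}\to\infty$. No convexity is included in the definition. We use the conditions
\begin{itemize}
\item[$\cL$] for each $R>0$, $\lm$: $R^{|\alpha|}M^\mu_\alpha\le CM^\lambda_\alpha$;
\item[$\cIz$] $\lm$: $M^\mu_\alpha\le CM^\lambda_{\alpha+\beta}$;
\item[$\cI$] $\lm$: $M^\mu_\alpha M^\mu_\beta\le CM^\lambda_{\alpha+\beta}$;
\item[$\cD$] $\lm$: $M^\mu_{\alpha+e_j}\le CM^\lambda_\alpha$ for $j=1,\dots,d$.
\end{itemize}
We always assume $\cL$, which absorbs the geometric factors usually included in the last two conditions. Note that $\cI$ implies $\cIz$. Put
$$
v^\lambda(\xi)=\sup_\alpha\frac{|\xi^\alpha|}{M^\lambda_\alpha},\qquad M^{\lambda,\rm lc}_\alpha=\sup_{\xi\in\R^d}\frac{|\xi^\alpha|}{v^\lambda(\xi)}.
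$$
Then $\M^{\rm lc}=\{M^{\lambda,\rm lc}\}$ is the log-convex minorant of $\M$ \cite{BJOS2}, and $\M$ is \emph{log-convex} if $\M=\M^{\rm lc}$. Both systems have the same functions $v^\lambda$. Hence $\M^{\rm lc}$ satisfies $\cD$ if and only if
\begin{equation}\label{D}
\lm:\quad|\xi_j|v^\lambda(\xi)\le Cv^\mu(\xi),\qquad j=1,\dots,d.
\end{equation}
The system is \emph{isotropic} if $M^\lambda_\alpha=M^\lambda_{|\alpha|}$. Tensor products of isotropic log-convex systems are log-convex and satisfy $\cI$, because $M_pM_k\le M_0M_{p+k}$ for a log-convex sequence. Up to a permutation of the coordinates, these are the isotropically decomposable systems of \cite{DNV}.

For $\varphi\in C^\infty(\R^d)$ set
$$
J^\lambda\varphi(x)=\sup_\alpha\frac{|\varphi^{(\alpha)}(x)|}{M^\lambda_\alpha}.
$$
We call $\M$ \emph{non-quasianalytic} if for every (some) $\lambda$ there is a compactly supported $\varphi\ne0$ with $J^\lambda\varphi$ bounded, and \emph{quasianalytic} otherwise.

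\subsection{Scales}
The estimates that we precede by $\lm$ persist when $\mu$ is decreased or $\lambda$ is increased. So, given finitely many of them, there is a \emph{scale} $\lambda_0\le\lambda_1\le\dots\le\lambda_k$, with $\lambda_k$ (with $\lambda_0$) prescribed, such that all of them hold for each pair $(\lambda,\mu)=(\lambda_{i+1},\lambda_i)$. In proofs, an integer $i$ in the place of an index stands for the element $\lambda_i$ of such a scale, as in $w^1$ or $J^2$. In the Roumieu case we may take $\lambda_0$ as large as we like.

\section{Gelfand-Shilov spaces}\label{s3}

In this section $\M$ satisfies $\cL$ and $\cIz$, and $\W$ satisfies $\cwM$. We write $E_q=\GS{q}$ and
$$
|\varphi|_{\lambda,q}=\|w^\lambda J^\lambda\varphi\|_{L^q}.
$$
Let $X^\lambda_q$ be the Banach space of smooth functions for which this norm is finite. By $\cL$, the space $E_q$ is the projective (inductive) limit of the $X^\lambda_q$. By $\cwM$, it is invariant under translations, and $|\varphi(\cdot-y)|_{\lambda,q}\le C|\varphi|_{\mu,q}$ for $\lm$ and $y$ in a fixed bounded set. We use two standard facts.
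\begin{itemize}
\item[(F1)] $E_q\subseteq E_r$ as sets if and only if, $\lm$, $|\varphi|_{\lambda,r}\le C|\varphi|_{\mu,q}$ for $\varphi\in E_q$.
\item[(F2)] $E_q$ is nuclear if and only if, $\lm$, the inclusion of $(E_q\cap X^\mu_q,|\cdot|_{\mu,q})$ in $X^\lambda_q$ is nuclear. Here ``nuclear'' for the inclusion may be replaced by ``absolutely summing''.
\end{itemize}
The first follows from the closed graph theorem and Grothendieck's factorization theorem. For the second see \cite[Chapter 4]{Pietsch}. In the Roumieu case one uses that $E_q$ is a regular $(LB)$-space (\cite[Lemma 4.1]{DNV}, whose proof needs no convexity), and that a $(DF)$-space is nuclear if and only if its strong dual is.

Let $B^\mu=\{\varphi\in E_\infty\mid|\varphi|_{\mu,\infty}\le1\}$. Then $\kappa_{\lambda,\mu}=\sup_{\varphi\in B^\mu}w^\lambda J^\lambda\varphi$ is lower semicontinuous, and $\kappa_{\lambda,\mu}\le w^\lambda/w^\mu\le1$ for $\mu\le\lambda$. We define
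\begin{itemize}
\item[$\cNM$] $\lm$: $\kappa_{\lambda,\mu}\in L^1$.
\end{itemize}
Thus $\cN$ implies $\cNM$, and $\cNM$ implies $E_\infty\subseteq E_q$ for all $q$.

\subsection{Localization}
Let $\phi$ be a function with $\widehat\phi\in C_c^\infty(\R^d)$, and put $\phi_y=\phi(\cdot-y)$. There is $R$ such that $|\phi^{(\beta)}(x)|\le C_lR^{|\beta|}\jb{x}^{-l}$ for every $l$. The Leibniz rule, $\cIz$ and $\cL$ give
\begin{equation}\label{band}
\lm\ \forall l:\quad J^\lambda(\varphi\phi_y)(x)\le C_l\jb{x-y}^{-l}J^\mu\varphi(x).
\end{equation}
From now on we fix such a $\phi$ with $\phi\geq0$, $\phi(0)>0$ and $\int\phi=1$. For $k\geq1$, any $\varphi$ is a constant multiple of $\int(\varphi\phi_y^k)\phi_y\,dy$. Hence
\begin{equation}\label{recon}
\lm\ \forall l:\quad J^\lambda\varphi(x)\le C_{k,l}\int_{\R^d}\jb{x-y}^{-l}J^\mu(\varphi\phi_y^k)(x)\,dy.
\end{equation}

\begin{lemma}\label{l1}
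If $E_1\subseteq E_\infty$, then $E_q\subseteq E_\infty$ for all $q$.
\end{lemma}
\begin{proof}
Let $\varphi\in E_q$. By \eqref{band} and H\"older's inequality, $\varphi\phi_y\in E_1$ and $|\varphi\phi_y|_{1,1}\le C|\varphi|_{0,q}$. So $|\varphi\phi_y|_{2,\infty}\le C|\varphi|_{0,q}$ by (F1), and $|\varphi|_{3,\infty}\le C|\varphi|_{0,q}$ by \eqref{recon}.
\end{proof}

For $j\in\Z^d$ put $\tau_{\lambda,\mu}(j)=\sup\{|\varphi\phi_y|_{\lambda,\infty}\mid\varphi\in B^\mu,\ y\in j+[0,1]^d\}$.

\begin{lemma}\label{l2}
Suppose there is $s<\infty$ such that, $\lm$, $\tau_{\lambda,\mu}\in\ell^s$. Then, for each $\varepsilon\in(0,1]$ and $\lm$, $\kappa_{\lambda,\mu}\in L^\varepsilon$.
\end{lemma}
\begin{proof}
Take $k\geq s/\varepsilon$ and $l>d/\varepsilon$. By H\"older's inequality, $u=\prod_{i=1}^k\tau_{i,i-1}\in\ell^\varepsilon$. For $\varphi\in B^0$ and $y\in j+[0,1]^d$ we have $|\varphi\phi_y^k|_{k,\infty}\le u(j)$. By \eqref{recon}, $\kappa_{k+1,0}(x)\le C\sum_ju(j)\jb{x-j}^{-l}$, and this function lies in $L^\varepsilon$.
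\end{proof}

\begin{proposition}\label{space}
Suppose $E_1\subseteq E_\infty$, and $E_r\subseteq E_q$ for some $q<r$. Then, for each $\varepsilon\in(0,1]$ and $\lm$, $\kappa_{\lambda,\mu}\in L^\varepsilon$.
\end{proposition}
\begin{proof}
Let $1/s=1/q-1/r$. Choose any $\varphi_j\in B^0$ and $y_j\in j+[0,1]^d$, and put $g_j=\varphi_j\phi_{y_j}$. By \eqref{band}, $w^1J^1g_j(x)\le C\jb{x-j}^{-2d-2}$. For finitely supported $a=(a_j)$ and signs $\epsilon_j$, the function $g=\sum\epsilon_ja_jg_j$ lies in $E_r$, and
$$
|g|_{2,q}\le C|g|_{1,r}\le C\|a\|_{\ell^r}.
$$
Since $f\mapsto J^2f(x)$ is a seminorm, the mean of $(J^2g(x))^q$ over all signs is at least $\max_j(|a_j|J^2g_j(x))^q$. Put $b_{j,k}=\|w^2J^2g_j\|_{L^q(j+k+[0,1]^d)}$. For each $k\in\Z^d$ we obtain $\sum_j|a_j|^qb_{j,k}^q\le C\|a\|_{\ell^r}^q$, and so $\|b_{\cdot,k}\|_{\ell^s}\le C$. Also $b_{j,k}\le C\jb{k}^{-2d-2}$. Therefore $\|b_{\cdot,k}\|_{\ell^{2s}}\le C\jb{k}^{-d-1}$. By Lemma \ref{l1},
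$$
|g_j|_{3,\infty}\le C|g_j|_{2,q}\le C\sum_kb_{j,k}.
$$
The $\ell^{2s}$-norm of the right-hand side is bounded independently of our choices. So $\tau_{3,0}\in\ell^{2s}$, and Lemma \ref{l2} applies.
\end{proof}

\subsection{Derivation-closedness}
In the rest of this section we also assume $\cI$ and that some $E_q$ is non-trivial. The Leibniz rule now gives
\begin{equation}\label{prod}
\lm:\quad J^\lambda(fg)\le C\,J^\mu f\,J^\mu g.
\end{equation}
Take $0\ne f\in E_q$ and $\chi\in C_c^\infty$ with $(f*\chi)(0)\neq0$. Then $f*\chi\in E_\infty$ by $\cwM$. Let $\psi=|(f*\chi)\phi|^2$ and $\psi_y=\psi(\cdot-y)$. We have $\psi\geq0$ and $\psi(0)>0$. By \eqref{band} and \eqref{prod}, for all (all large) $\lambda$,
\begin{equation}\label{window}
w^\lambda(x)J^\lambda\psi(x)\le C_l\jb{x}^{-l}\qquad\text{for every }l.
\end{equation}

\begin{lemma}\label{approx}
For $[\mu',\mu]$, every $\lambda\geq\mu'$ and every $\varphi\in X^\mu_\infty$,
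$$
w^\lambda(z)|\varphi(z)|\le C\kappa_{\lambda,\mu'}(z)|\varphi|_{\mu,\infty},\qquad z\in\R^d.
$$
\end{lemma}
\begin{proof}
In the Roumieu case $\varphi\in E_\infty$ and there is nothing to prove. In the Beurling case let $|\varphi|_{\mu,\infty}\le1$, $\eta_\varepsilon=\varepsilon^{-d}\phi(\cdot/\varepsilon)$ and $f_\varepsilon=\psi_z\cdot(\varphi*\eta_\varepsilon)$. As $J^\nu(\varphi*\eta_\varepsilon)$ is bounded for every $\nu$, we have $f_\varepsilon\in E_\infty$. Moreover
$$
w^{\mu'}J^{\mu'}f_\varepsilon\le Cw^\mu J^\mu\psi_z\cdot\big((1/w^\mu)*\eta_\varepsilon\big).
$$
The function $w^\mu J^\mu\psi_z$ is bounded and vanishes at infinity, and $1/w^\mu$ is bounded and continuous. So the right-hand side tends uniformly to $CJ^\mu\psi_z$ as $\varepsilon\to0$. Hence $\limsup|f_\varepsilon|_{\mu',\infty}\le C$, with $C$ independent of $z$, while $f_\varepsilon(z)\to\psi(0)\varphi(z)$.
\end{proof}

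\begin{proposition}\label{freq}
$(a)$ If $E_q\subseteq E_r$ for some $q<r$, then $\M^{\rm lc}$ satisfies $\cD$.

$(b)$ Let $\M^{\rm lc}$ satisfy $\cD$. If $\M$ is log-convex or $\W$ satisfies $\cM$, then $E_1\subseteq E_\infty$.
\end{proposition}
\begin{proof}
$(a)$ Let $\widehat G\in C_c^\infty$. Then $G(\cdot+y)\psi\in E_q$. By (F1), \eqref{prod} and \eqref{window},
$$
\|J^4(G\psi_y)\|_{L^r}\le|G(\cdot+y)\psi|_{4,r}\le C|G(\cdot+y)\psi|_{3,q}\le C\|J^2G\|_{L^q}.
$$
As $G$ is a constant multiple of $\int(G\psi_y)\psi_y\,dy$, Minkowski's inequality yields
\begin{equation}\label{local}
\|J^5G\|_{L^r(\{|x|\le1\})}\le C\|J^2G\|_{L^q}.
\end{equation}
Let $h(t)=\int e^{its}b(s)\,ds$, where $0\le b\in C_c^\infty(0,1)$ and $\int b=1$. For $\xi\in[0,\infty)^d$ with $\xi_1\geq1$ we take
$$
G(x)=e^{i\xi\cdot x}h(\xi_1x_1)\cdot h(x_1)\cdots h(x_d).
$$
We have $|\partial^\alpha(e^{i\xi\cdot x}h(\xi_1x_1))|\le C3^{|\alpha|}\xi^\alpha\jb{\xi_1x_1}^{-2}$. By $\cL$, and by \eqref{band} for the factor $h(x_1)\cdots h(x_d)$, it follows that $\|J^2G\|_{L^q}\le C\xi_1^{-1/q}v^0(\xi)$.

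On the other hand, $G(x)=\int e^{i\zeta\cdot x}d\sigma(\zeta)$ for a probability measure $\sigma$ on $\xi+[0,2\xi_1]\times[0,1]^{d-1}$. Hence $|G^{(\alpha)}(x)|\geq\xi^\alpha\cos1$ whenever $2\xi_1|x_1|+|x_2|+\dots+|x_d|\le1$. So the left-hand side of \eqref{local} is at least $c\,\xi_1^{-1/r}v^5(\xi)$. Thus $\xi_1^{1/q-1/r}v^5(\xi)\le Cv^0(\xi)$. Iterating this, and treating the other coordinates alike, gives \eqref{D}.

$(b)$ If $\M$ itself satisfies $\cD$, Sobolev's inequality on unit balls and $\cwM$ show that, for every $q$,
\begin{equation}\label{sob}
\lm:\quad|\varphi|_{\lambda,\infty}\le C|\varphi|_{\mu,q},\qquad\varphi\in C^\infty(\R^d).
\end{equation}
Now assume $\cM$. We argue as with the short-time Fourier transform in \cite{DNV-BB,NV}. Let $|\varphi|_{0,1}\le1$ and $g_y=\varphi\,\psi(y-\cdot)$. By \eqref{prod}, $\cM$ and \eqref{window}, $\|J^1g_y\|_{L^1}\le C/w^1(y)$. Hence $v^1|\widehat{g_y}|\le C/w^1(y)$. By \eqref{D} we may assume $v^2/v^1\in L^1$, and Fourier inversion gives $\|J^2g_y\|_{L^\infty}\le C/w^1(y)$. Since $\int\psi(u)\psi(-u)\,du>0$, the function $\varphi$ is a constant multiple of $\int g_y\psi_y\,dy$. Therefore
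$$
w^3(x)J^3\varphi(x)\le C\int w^1(y)\|J^2g_y\|_{L^\infty}\,w^1(x-y)J^2\psi(x-y)\,dy\le C.\qedhere
$$
\end{proof}

\section{Nuclearity}\label{s4}

We begin with a result that needs no convexity, no non-triviality and no condition $\cI$.

\begin{theorem}\label{general}
Let $\M$ satisfy $\cL$ and $\cIz$, and let $\W$ satisfy $\cwM$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $E_1\subseteq E_\infty$ and $\cNM$ holds.
\item[$(ii)$] $E_q$ is nuclear for all $q\in[1,\infty]$.
\item[$(iii)$] $E_q$ is nuclear for some $q\in[1,\infty]$.
\item[$(iv)$] $E_q=E_r$ as locally convex spaces for all $q,r\in[1,\infty]$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Leftrightarrow(iv)$ Condition $\cNM$ gives $E_\infty\subseteq E_q$, and Lemma \ref{l1} gives the reverse inclusion. The topologies agree by (F1). The converse is Proposition \ref{space}.

$(i)\Rightarrow(ii)$ It suffices to treat $E_\infty$. Let $\varphi_1,\dots,\varphi_k\in E_\infty$ be such that $\sum a_i\varphi_i\in B^0$ whenever all $|a_i|\le1$. Choosing the $a_i$ according to $\alpha$ and $x$, we get
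$$
w^1(x)\sum_i|\varphi_i^{(\alpha)}(x)|\le M^1_\alpha\,\kappa_{1,0}(x).
$$
Consequently, by $\cL$,
$$
\sum_i|\varphi_i|_{3,\infty}\le C\sum_i|\varphi_i|_{2,1}\le C\|\kappa_{1,0}\|_{L^1}\sum_\alpha\frac{M^1_\alpha}{M^2_\alpha}<\infty.
$$
So the inclusion in (F2) is absolutely summing.

$(ii)\Rightarrow(iii)$ is clear.

$(iii)\Rightarrow(i)$ Suppose first that $q<\infty$. By (F2), on $E_q\cap X^1_q$ we can write $\varphi=\sum_n\ell_n(\varphi)g_n$ with $|\ell_n(\varphi)|\le|\varphi|_{1,q}$ and $\sum|g_n|_{2,q}<\infty$. The series converges in $C^\infty(\R^d)$. Thus $G=\sum w^2J^2g_n\in L^q$ satisfies
\begin{equation}\label{env}
w^2(x)J^2\varphi(x)\le G(x)|\varphi|_{1,q},\qquad x\in\R^d.
\end{equation}
Apply \eqref{env} to $\varphi(\cdot-y)$ at the point $x+y$ and average over $|y|\le1$. This gives $|\varphi|_{3,\infty}\le C|\varphi|_{0,q}$, so $E_q\subseteq E_\infty$. Next apply \eqref{env} to $\varphi\phi_y$ with $\varphi\in B^0$, and use \eqref{recon}. This gives $\kappa_{3,0}\le CG$, so $E_\infty\subseteq E_q$. Hence $E_\infty=E_q$ is nuclear, and we may assume $q=\infty$.

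By (F2), finite families in $E_\infty$ satisfy
\begin{equation}\label{summing}
\sum_i|f_i|_{2,\infty}\le C\sup_xw^1(x)\sum_iJ^1f_i(x).
\end{equation}
Take $f_j=\varphi_j\phi_{y_j}$ with $\varphi_j\in B^0$ and $y_j\in j+[0,1]^d$. By \eqref{band} we get $\tau_{2,0}\in\ell^1$, and Lemma \ref{l2} gives $\cNM$.

Finally let $\varphi\in E_1$. Divide $[0,1]^d$ into $n^d$ congruent cubes $Q_i$, and take $f_i=\varphi*1_{Q_i}\in E_\infty$. By $\cwM$, the right-hand side of \eqref{summing} is at most $C|\varphi|_{0,1}$. The $f_i$ are translates of $\varphi*1_{[0,1/n]^d}$ by vectors in the unit cube. Hence
$$
n^d\,|\varphi*1_{[0,1/n]^d}|_{3,\infty}\le C\sum_i|f_i|_{2,\infty}\le C|\varphi|_{0,1}.
$$
Letting $n\to\infty$ gives $|\varphi|_{3,\infty}\le C|\varphi|_{0,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{freq}$(b)$ and Theorem \ref{general}, $(i)\Rightarrow(ii)\Leftrightarrow(iii)\Leftrightarrow(iv)$, and clearly $(iv)\Rightarrow(v)$. Assume $(v)$. By Proposition \ref{freq}, $\M^{\rm lc}$ satisfies $\cD$ and $E_1\subseteq E_\infty$. Proposition \ref{space} then gives $\cNM$.

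For the last assertion we must derive $\cN$ from $\cNM$. We claim that, $[\lambda_1,\lambda_0]$, there is $f$ with $f(0)\neq0$ and
$$
|f(\cdot-z)|_{1,\infty}\le Cw^0(z),\qquad z\in\R^d.
$$
Under $\cM$ take $f=\psi$. In the non-quasianalytic case take $f$ of compact support, and use $\cwM$ for the radius of that support. Lemma \ref{approx} applied to $f(\cdot-z)$ yields $w^3/w^0\le C\kappa_{3,2}\in L^1$.
\end{proof}

We now show that the conditions $\cIz$ and $\cI$ cannot be omitted. In both examples $d=2$ and $M^\lambda_\alpha=\lambda^{|\alpha|}M_\alpha$.

\begin{example}
Let $M_{(p,0)}=p!^2$, let $M_{(p,k)}=p!^{1/4}k!$ for $k\geq1$, and let $w^\lambda(x)=e^{x_1^2/\lambda}$. Then $\cL$, $\cD$ and $\cM$ hold, and $M$ is log-convex in each variable. If $\varphi\in E_\infty$, then $\partial_2\varphi(\cdot,x_2)$ is entire of order at most $4/3$ and has Gaussian decay on $\R$, so it vanishes. Thus $E_\infty$ is the corresponding space in the variable $x_1$, which is non-trivial and nuclear. But $\cN$ fails, and convolution with test functions shows that $E_q=\{0\}$ for $q<\infty$. So Theorem \ref{general} is false without $\cIz$.

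A hypothesis of this kind is therefore also needed in \cite[Lemma 4.4 and Theorem 5.7]{DNV} for general anisotropic systems. The corresponding lemma in \cite{DNV2} does impose one.
\end{example}

\begin{example}
Consider the Roumieu case with $M_{(p,k)}=\max(p^2,k)!$ and $w^\lambda(x)=e^{|x|^2/\lambda}$. Then $\M$ is log-convex and satisfies $\{\operatorname{I}_0\}$, but not $\{\M.2\}'$. The system $\W$ satisfies $\{\operatorname{M}\}$ and $\{\operatorname{N}\}$, and $e^{-|x|^2}\in E_1$. We claim that $E_1$ is nevertheless closed under differentiation.

This is clear for $\partial_2$. For $\partial_1$, note that $M_{(p+1,k)}\le(p+1)^{4p+2}M_{(p,k)}$. If $k+10p>p^2$, the factor is at most $C^{p+k+1}$. Otherwise we use
$$
\|w^\lambda g\|_{L^1}\le\Big(\int_0^\infty\frac{t^{l-1}e^{-t^2/\lambda}}{(l-1)!}dt\Big)\|w^\lambda\partial_2^lg\|_{L^1}\le\frac{C^l}{\sqrt{l!}}\|w^\lambda\partial_2^lg\|_{L^1},
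$$
which follows by integrating $l$ times from $x_2=\pm\infty$. Take $g=\partial_1^{p+1}\partial_2^k\varphi$ and $l=10p$. Then $M_{(p+1,k+l)}=M_{(p+1,k)}$ and $\sqrt{l!}\geq(p+1)^{5p}$, which proves the claim.

Sobolev's inequality now gives $E_1\subseteq E_\infty$, so all $E_q$ are nuclear by Theorem \ref{general}. Hence $\cI$ cannot be weakened to $\cIz$ in Theorem \ref{main}.
\end{example}

\section{Quasianalytic classes}\label{s5}

The weights in Theorem \ref{qa} will equal $1$ on a sparse sequence of growing balls, and will be so large around these balls that smallness propagates inwards.

\begin{proof}[Proof of Theorem \ref{qa}]
In the Beurling case fix $\mu_*$ for which no compactly supported $\varphi\ne0$ has $J^{\mu_*}\varphi$ bounded, and put $\mu_j=\mu_*$ for all $j\geq1$. In the Roumieu case put $\mu_j=j$. For each $j$ there is $\varepsilon_j>0$ with the following property. If $J^{\mu_j}\varphi\le1$ on $\R^d$ and $|\varphi(x)|\le\varepsilon_j$ for $2j\le|x|\le3j$, then
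\begin{equation}\label{small}
|\varphi^{(\alpha)}(x)|\le2^{-j}\qquad\text{for }|x|\le2j,\ |\alpha|\le j.
\end{equation}
Indeed, otherwise the Arzel\`a-Ascoli theorem gives a limit function that vanishes on this shell but not inside it. Its inner part would contradict quasianalyticity.

Choose points $z_j$ such that the balls $B(z_j,4j)$ are disjoint and $M^{\mu_j}_0e^{-\sqrt{|x|}/j}\le\varepsilon_j$ on $\overline B(z_j,3j)$. Put $\Delta(x)=\inf_j(|x-z_j|-j)$, $\gamma(t)=\min(1,\max(0,t))$, and
$$
w^\lambda(x)=\exp\Big(\frac{\sqrt{|x|}}{\lambda}\,\gamma\big(\Delta(x)-\log\lambda\big)\Big).
$$
As $\Delta$ is $1$-Lipschitz, $\cwM$ holds with $\lambda=e\mu$. Each $w^\lambda$ equals $1$ on $B(z_j,1)$ for large $j$, so $\cN$ fails. If $\widehat\varphi$ is a compactly supported Gevrey function of order $3/2$, then $|\varphi^{(\alpha)}(x)|\le C^{|\alpha|+1}e^{-c|x|^{2/3}}$. So all $E_q$ are non-trivial.

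By \eqref{sob} and Theorem \ref{general}, it remains to check $\cNM$. Let $\lambda\geq e\mu$ satisfy $2^{|\alpha|}M^\mu_\alpha\le CM^\lambda_\alpha$, with $\mu\le\mu_*$ in the Beurling case. Where $\Delta\geq1+\log\mu$, we have $\kappa_{\lambda,\mu}\le w^\lambda/w^\mu\le e^{-\sqrt{|x|}/(2\mu)}$.

On the remaining set $w^\lambda=1$. Up to a bounded set, it lies in the union of the balls $B(z_j,2j)$ with $j\geq\mu$. For such $j$ we have $\Delta\geq j\geq1+\log\mu$ on the shell $2j\le|x-z_j|\le3j$. So every $\varphi\in B^\mu$ satisfies $|\varphi|\le\varepsilon_j$ on that shell, and $J^{\mu_j}\varphi\le1$ everywhere. Using \eqref{small} for $|\alpha|\le j$ and $M^\mu_\alpha/M^\lambda_\alpha\le C2^{-j}$ for $|\alpha|>j$, we get $J^\lambda\varphi\le C2^{-j}$ on $B(z_j,2j)$. Since $\sum j^d2^{-j}<\infty$, it follows that $\kappa_{\lambda,\mu}\in L^1$.
\end{proof}

\section{An explicit criterion}\label{s6}

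We now prove Theorem \ref{explicit}. Let $|D^pf(x)|$ be the Euclidean norm of the tensor of all derivatives of order $p$. It satisfies the usual Leibniz and Taylor estimates. Moreover $\max_{|\alpha|=p}|f^{(\alpha)}|\le|D^pf|\le d^{p/2}\max_{|\alpha|=p}|f^{(\alpha)}|$, and $\|D^pf\|_{L^2}=\||\xi|^p\widehat f\|_{L^2(d\xi/(2\pi)^d)}$.

The key step is to show that, when no path escapes from a point, some function of the class is not too small there.

\begin{proposition}\label{construct}
Let $M=(M_p)$ be log-convex with $m_p\to\infty$, and let it satisfy {\rm(A)} or {\rm(B)}. Put $R=\sup_p\rho_p$ in case {\rm(A)} and $R=0$ in case {\rm(B)}. There are $H_0$, depending only on $d$ (and on $Q$ in case {\rm(B)}), and $C,n_0$, depending only on $d$ and $M$, with the following property.

Let $w$ be positive and continuous, and put $w_*(x)=\min_{|y|\le R}w(x+y)$. Let $n\geq n_0$ be a power of $2$ and $z\in\R^d$. Suppose that $w_*(z)\geq e^{-n}$ and that no escaping $(M,w)$-path of order $n$ starts at $z$. Then there is $f\in C^\infty(\R^d)$ with
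$$
|f(z)|\geq e^{-n}\qquad\text{and}\qquad\|w_*D^pf\|_{L^2}\le Ce^{3n}H_0^pM_p,\quad p\in\N.
$$
\end{proposition}
\begin{proof}
We may assume $M_0=1$. We alternately smooth a function and cut it off where $w$ is very small, in such a way that its support follows the paths from $z$.

\emph{Step 1: tools.} There is $C_0\geq1$, depending only on $d$, such that the following two statements hold for every integer $P\geq1$.

First, for $Z\subseteq\R^d$ and $s>0$ there is a smooth $\chi$ with $0\le\chi\le1$, with $\chi=1$ on $Z$ and $\chi=0$ outside $Z+B(0,s)$, and with $|D^j\chi|\le(C_0P/s)^j$ for $j\le P$. One convolves an indicator function with $P$ mollifiers of radius comparable to $s/P$; see \cite[Theorem 1.4.2]{Hor}.

Second, for $T>0$ there is $K\in C_c^\infty(B(0,C_0P/T))$ with $0\le\widehat K\le1$ and
\begin{equation}\label{kernel}
\widehat K(\xi)\le(C_0T/|\xi|)^j,\qquad1-\widehat K(\xi)\le(|\xi|/T)^j,\qquad0\le j\le P.
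\end{equation}
To see this, let $b=|\widehat\beta|^2$, where $\beta\geq0$ is a test function of integral $1$ with support so small that $1-b(\xi)\le|\xi|/4$. We use the classical maximally flat filter
$$
\widehat K(T\xi)=\sum_{j=P}^{2P}\binom{2P}{j}b(\xi)^j(1-b(\xi))^{2P-j}.
$$
It lies in $[0,1]$, is at most $(4b)^P$, and differs from $1$ by at most $(4(1-b))^P$. Since $4b(\xi)\le C_0/|\xi|$, this gives \eqref{kernel}.

For test functions with $\|f\|_{L^2}\le1$ put $F_p(f)=\|D^pf\|_{L^2}^{1/p}$, $p\geq1$. By H\"older's inequality on the Fourier side, $F_p(f)$ is non-decreasing in $p$. The Leibniz rule therefore gives
\begin{equation}\label{leib}
F_p(\chi f)\le F_p(f)+t\qquad\text{if }|D^j\chi|\le t^j\text{ for }0\le j\le p.
\end{equation}

\emph{Step 2: parameters.} Let $\Lambda=(2eC_0)^2$. In case (A) let $L=4$. In case (B) fix $i$ with $2^i>\Lambda$ and a power of two $L\geq16Q^i$. Put $\delta=1/(3L)$ and $H=4C_0\Lambda/\delta$.

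Let $p_0=Ln$. Given $p_k$, let $a_k\geq p_k$ be the largest power of $2$ with $m_{a_k}\le\Lambda m_{p_k}$, and put $p_{k+1}=4a_k$. Write $N_k=p_k/L$. Since $m_j>\Lambda m_{p_k}$ for $j\geq p_{k+1}/2$,
\begin{equation}\label{gain}
M_{p_k}m_{p_k}^{p_{k+1}-p_k}\le(2eC_0)^{-p_{k+1}}M_{p_{k+1}}.
\end{equation}
In case (B) we have $a_k\le Q^ip_k$, and so $N_{k+1}\le p_k/4$.

Put $s_k=\delta R$ in case (A) and $s_k=\delta\rho_{p_k}$ in case (B), and let $t_k=C_0p_k/s_k$. In both cases $t_{k+1}\geq2t_k$, and $s_k\geq\delta\rho_j$ for $j\le p_k$. The latter gives
\begin{equation}\label{tk}
t_k^p\le\Big(\frac{C_0}{\delta}\Big)^p\frac{p_k^p}{p!}M_p\le\Big(\frac{2LC_0}{\delta}\Big)^pe^{N_k/2}M_p,\qquad p\le p_k.
\end{equation}
The first inequality with $p=p_k$ shows that $t_k\le\frac H2M_{p_k}^{1/p_k}$. Finally, as $m_p$ is non-decreasing,
\begin{equation}\label{steps}
\delta\rho_{a_k}\le\tfrac13\rho_{N_{k+1}},\qquad\text{and in case (B) also}\quad s_k\le s_{k+1}\le\tfrac13\rho_{N_{k+1}}.
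\end{equation}

\emph{Step 3: supports.} For a power of two $N\geq n$, let $S_N$ be the set of end points $x_N$ of paths of order $n$ that start at $z$. Then $S_n=\{z\}$ and $S_N\subseteq S_{2N}$. By hypothesis $w<e^N$ on $S_N$. A point within distance $\rho_N$ of $S_N$ either lies in $S_{2N}$ or has $w<e^{-2N}$. Hence
\begin{equation}\label{near}
w<e^{2N}\quad\text{on }S_N+\overline B(0,\rho_N).
\end{equation}
Define open sets $Z_k=\{x\mid w_*<e^{-N_k}\text{ on }\overline B(x,s_k)\}$ and compact sets
$$
U_0=\overline B(z,s_0),\qquad V_k=U_k+\overline B(0,\delta\rho_{a_k}),\qquad U_{k+1}=V_k\setminus Z_{k+1}.
$$
We claim that $U_k\subseteq S_{2N_k}+\overline B(0,s_k)$. This is clear for $k=0$. Assume it for $k$, and let $x\in U_{k+1}$. Then $x=y+h+h'$ with $y\in S_{2N_k}\subseteq S_{N_{k+1}}$, $|h|\le s_k$ and $|h'|\le\delta\rho_{a_k}$. As $x\notin Z_{k+1}$, there is $u$ with $|u-x|\le s_{k+1}$ and $w_*(u)\geq e^{-N_{k+1}}$. Put $y'=y+h'$ in case (A) and $y'=u$ in case (B). In both cases $|y'-u|\le R$, so $w(y')\geq e^{-N_{k+1}}$. Also $|y'-y|\le\rho_{N_{k+1}}$ by \eqref{steps}. Thus $y'\in S_{2N_{k+1}}$, and $|x-y'|\le s_{k+1}$. This proves the claim.

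In case (A), $V_k$ therefore lies within distance $R$ of $S_{2N_k}$, and $2N_k=p_k/2$. In case (B), it lies within distance $\rho_{N_{k+1}}$ of $S_{N_{k+1}}$, and we use \eqref{near} and $2N_{k+1}\le p_k/2$. Similarly, $U_0$ lies within distance $R$, respectively $\rho_n$, of $z$. In both cases we obtain
\begin{equation}\label{wbound}
w_*\le e^{p_k/2}\ \text{ on }V_k,\qquad w_*\le e^{2n}\ \text{ on }U_0.
\end{equation}

\emph{Step 4: iteration.} Let $\chi_k$ be the cut-off function of Step 1 with $P=p_k$ and $s=s_k$, for the set $Z_k$ if $k\geq1$ and for $\{z\}$ if $k=0$. For $k\geq1$ we have $w_*<e^{-N_k}$ wherever $\chi_k\neq0$. In particular $\chi_k(z)=0$. Let $K_k$ be the kernel with $P=p_{k+1}$ and $T=eHm_{p_k}$. Its support has radius at most $4C_0a_k/(Hm_{p_k})\le\delta\rho_{a_k}$. Define
$$
f_0=|U_0|^{-1/2}\chi_0,\qquad h_k=K_k*f_k,\qquad g_{k+1}=\chi_{k+1}h_k,\qquad f_{k+1}=h_k-g_{k+1}.
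$$
All these functions have $L^2$-norm at most $1$. The supports of $f_k$ and $h_k$ lie in $U_k$ and $V_k$, respectively.

We show by induction that $F_{p_k}(f_k)\le HM_{p_k}^{1/p_k}$. For $k=0$ this follows from $F_{p_0}(f_0)\le t_0$. If it holds for $k$, then \eqref{kernel} gives
\begin{align}
\|D^p(h_k-f_k)\|_{L^2}&\le(eHm_{p_k})^{p-p_k}H^{p_k}M_{p_k}\le e^{-p_k}(eH)^pM_p,&&p\le p_k,\label{low}\\
\|D^ph_k\|_{L^2}&\le(eC_0H)^pM_{p_k}m_{p_k}^{p-p_k}\le(eC_0H)^pM_p,&&p_k\le p\le p_{k+1}.\label{high}
\end{align}
By \eqref{gain} and the first inequality in \eqref{high}, $F_{p_{k+1}}(h_k)\le\frac H2M_{p_{k+1}}^{1/p_{k+1}}$. Now \eqref{leib} and the bound $t_{k+1}\le\frac H2M_{p_{k+1}}^{1/p_{k+1}}$ complete the induction.

We also have $F_p(h_k)\le F_p(f_k)$ and $t_0+\dots+t_k\le2t_k$. A second induction, using \eqref{leib} and \eqref{high}, therefore gives
$$
F_p(f_k),\ F_p(g_k)\le eC_0HM_p^{1/p}+2t_k,\qquad1\le p\le p_k.
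$$
By \eqref{tk} there is $H_0\geq eC_0H$, depending only on $C_0$ and $L$, such that
\begin{equation}\label{fg}
\|D^pf_k\|_{L^2},\ \|D^pg_k\|_{L^2}\le e^{N_k/2}H_0^pM_p,\qquad0\le p\le p_k.
\end{equation}

\emph{Step 5: the limit.} Combine \eqref{low}, \eqref{high} and \eqref{fg} with the bounds for $w_*$ on the supports. For $p\le p_k$,
$$
\|w_*D^p(h_k-f_k)\|_{L^2}\le e^{-p_k/2}H_0^pM_p,\qquad\|w_*D^pg_k\|_{L^2}\le e^{-N_k/2}H_0^pM_p.
$$
Moreover $\|w_*D^pf_0\|_{L^2}\le e^{3n}H_0^pM_p$ for $p\le p_0$, and $\|w_*D^ph_i\|_{L^2}\le(eH_0)^pM_p$ for $p_i<p\le p_{i+1}$. So all derivatives of $f_k$ converge in $L^2_{\rm loc}$. The limit $f$ is smooth and, for every $i$,
$$
f=f_0+\sum_{k\geq0}(h_k-f_k)-\sum_{k\geq1}g_k=h_i+\sum_{k>i}(h_k-f_k)-\sum_{k>i}g_k.
$$
Use the first expression if $p\le p_0$, and the second if $p_i<p\le p_{i+1}$. This gives the required estimate, with $eH_0$ in place of $H_0$.

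Finally, $g_k(z)=0$ for all $k\geq1$. If $p_0\geq d$, then \eqref{low} and Sobolev's inequality give $|(h_k-f_k)(z)|\le Ce^{-p_k}$. Since $s_0\le Cn$, we have $f_0(z)\geq cn^{-d/2}$. Hence $|f(z)|\geq cn^{-d/2}-Ce^{-4n}\geq e^{-n}$ for $n\geq n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Theorem \ref{main}, we may assume $\cD$, and we must show that $\cNM$ is equivalent to \eqref{P}. The functions $\theta_{\lambda,\mu,\nu}$ are measurable, since the starting points of escaping paths with given $n$ and $N$ form a closed set.

\emph{\eqref{P} implies $\cNM$.} For all $\mu,\nu$ there is $\mu'\le\mu,\nu$ (for each $\mu'$ there are $\mu,\nu\geq\mu'$) such that every $\varphi\in B^{\mu'}$ satisfies
\begin{equation}\label{fill}
|D^p\varphi(y)|\le C_1e^{-3p}\frac{M_p}{w^\mu(x)},\qquad p\in\N,\ |y-x|\le\rho_p.
\end{equation}
Here $M=M^\nu$, the numbers $\rho_p$ refer to this sequence, and $\rho_0=0$. In case (A) this follows from $\cL$ and from $\cwM$ with radius $\sup_p\rho_p$. In case (B), $\cL$ gives $|D^p\varphi|\le C\varepsilon^pM_p/w^\mu$ with $\varepsilon=e^{-4}$, and $\rho_pm_{p+i}\le p+i$ for $i\geq0$. So the Taylor series of $D^p\varphi$ at $x$ converges to $D^p\varphi(y)$, and
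$$
|D^p\varphi(y)|\le\frac{C\varepsilon^pM_p}{w^\mu(x)}\sum_{j\geq0}\binom{p+j}{j}\varepsilon^j=\frac{C\varepsilon^pM_p}{(1-\varepsilon)^{p+1}w^\mu(x)}.
$$
This gives \eqref{fill}.

Let $\lambda\geq\mu,\nu$, and let $x=x_n,\dots,x_N$ be an escaping $(M,w^\mu/w^\lambda(x))$-path. Put $g=w^\lambda(x)\varphi/C_1$ and $\Phi=\sup_j|D^jg|/M_j$. We show by downward induction that $\Phi(x_p)\le e^{-p}$. For $p=N$ this follows from \eqref{fill}. Suppose that $\Phi(x_{2p})\le e^{-2p}$. By \eqref{fill} at the point $x_p$, we have $|D^jg(x_p)|\le e^{-2p}M_j$ for $j\geq p$, and $|D^pg|\le e^{-2p}M_p$ on the segment $[x_p,x_{2p}]$. For $j<p$, Taylor's formula at $x_{2p}$ gives
$$
|D^jg(x_p)|\le e^{-2p}\sum_{i=0}^{p-j}M_{j+i}\frac{\rho_p^i}{i!}\le e^{-2p}M_je^{m_p\rho_p}=e^{-p}M_j.
$$
Hence $\Phi(x)\le e^{-n}$. As $M\le M^\lambda$ and $\kappa_{\lambda,\mu'}\le1$, we conclude that $\kappa_{\lambda,\mu'}\le C\theta_{\lambda,\mu,\nu}$.

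\emph{$\cNM$ implies \eqref{P}.} By \eqref{sob} and $\cNM$ we have $E_1=E_\infty$, so Proposition \ref{space} applies with $\varepsilon=1/8$. Choose $\mu,\nu\le\lambda_0\le\lambda_1\le\lambda_2\le\lambda$ such that:
\begin{itemize}
\item $\kappa_{\lambda,\lambda_2}\in L^{1/8}$;
\item Lemma \ref{approx} holds for $(\lambda_2,\lambda_1)$, and \eqref{sob} holds for $(\lambda_1,\lambda_0)$ with $q=2$;
\item $(2H_0)^pM^\nu_p\le CM^{\lambda_0}_p$, and $w^{\lambda_0}\le C(w^\mu)_*$, where the radius $R$ is that of $M^\nu$.
\end{itemize}
In the Beurling case $\lambda$ is given, and we choose $\lambda_2,\lambda_1,\lambda_0,\nu,\mu$ in this order. This is possible because $H_0$ does not depend on $\nu$. In the Roumieu case we start from $\mu$ and $\nu$.

Let $\theta=\theta_{\lambda,\mu,\nu}$, fix $z$ with $\theta(z)>0$, and put $w=w^\mu/w^\lambda(z)$. Then $w_*(z)\geq1/C$, so after enlarging $n_0$ we have $w_*(z)\geq e^{-n_0}$. Let $n$ be the least power of $2$ with $n\geq n_0$ and $e^{-n}<\theta(z)$. No escaping path of order $n$ starts at $z$, and $e^{-n}\geq c\,\theta(z)^2$. Proposition \ref{construct} provides $f$ with $|f(z)|\geq e^{-n}$ and
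$$
|f|_{\lambda_1,\infty}\le C|f|_{\lambda_0,2}\le Ce^{3n}w^\lambda(z).
$$
By Lemma \ref{approx}, $\kappa_{\lambda,\lambda_2}(z)\geq ce^{-4n}\geq c\,\theta(z)^8$. Therefore $\theta\le C\kappa_{\lambda,\lambda_2}^{1/8}\in L^1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bang} T.~Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. \textbf{1} (1953), 137--152.

\bibitem{BBT} K.~D.~Bierstedt, J.~Bonet, J.~Taskinen, \emph{Associated weights and spaces of holomorphic functions}, Studia Math. \textbf{127} (1998), 137--168.

\bibitem{BJOS1} C.~Boiti, D.~Jornet, A.~Oliaro, G.~Schindl, \emph{Nuclear global spaces of ultradifferentiable functions in the matrix weighted setting}, arXiv:2004.08422.

\bibitem{BJOS2} C.~Boiti, D.~Jornet, A.~Oliaro, G.~Schindl, \emph{Construction of the log-convex minorant of a sequence $\{M_\alpha\}_{\alpha\in\N_0^d}$}, arXiv:2401.11245.

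\bibitem{DNV-BB} A.~Debrouwere, L.~Neyt, J.~Vindas, \emph{Characterization of nuclearity for Beurling-Bj\"orck spaces}, arXiv:1908.10886.

\bibitem{DNV} A.~Debrouwere, L.~Neyt, J.~Vindas, \emph{The nuclearity of Gelfand-Shilov spaces and kernel theorems}, Collect. Math. \textbf{72} (2021), 203--227. Statements are quoted from arXiv:1910.09944.

\bibitem{DNV2} A.~Debrouwere, L.~Neyt, J.~Vindas, \emph{On the inclusion relations between Gelfand-Shilov spaces}, arXiv:2407.06126.

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Mit} B.~S.~Mityagin, \emph{Nuclearity and other properties of spaces of type $S$}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{9} (1960), 317--328.

\bibitem{NSV} F.~Nazarov, M.~Sodin, A.~Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions}, Math. Scand. \textbf{95} (2004), 59--79.

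\bibitem{NV} L.~Neyt, J.~Vindas, \emph{Kernel theorems for Beurling-Bj\"orck type spaces}, arXiv:2203.16696.

\bibitem{Pietsch} A.~Pietsch, \emph{Nuclear locally convex spaces}, Springer, New York-Heidelberg, 1972.

\bibitem{Vogt} D.~Vogt, \emph{Sequence space representations of spaces of test functions and distributions}, pp.~405--443, in \emph{Functional analysis, holomorphy, and approximation theory}, Lecture Notes in Pure and Appl. Math. \textbf{83}, 1983.

\bibitem{Wloka} J.~Wloka, \emph{Reproduzierende Kerne und nukleare R\"aume. I}, Math. Ann. \textbf{163} (1966), 167--188.
\end{thebibliography}
\end{document}
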